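# THE CENTRAL CRITICAL VALUE OF THE TRIPLE PRODUCT $L$-FUNCTION FOR ARBITRARY LEVELS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an explicit formula for the central critical value of the triple product $L$-function of three holomorphic newforms whose characters have trivial product. The levels and the weights are arbitrary. This extends the formula of Böcherer and Schulze-Pillot and removes Hsieh's hypothesis that the greatest common divisor of the levels is square free. The main step is to find a test vector and its local integral for any three supercuspidal representations of $GL_2$, in every residue characteristic.

## Introduction

Let $f_1,f_2,f_3$ be newforms of weights $k_1\ge k_2\ge k_3$ and levels $N_1,N_2,N_3$ whose characters have trivial product. Harris and Kudla [8] related the central critical value of their triple product $L$-function to the square of a trilinear period on a quaternion algebra. The constant in this relation was determined by Gross and Kudla [7] for weight 2 and a common square free level, and by Böcherer and Schulze-Pillot [1, Theorem 5.7] for square free levels, trivial characters and $k_1<k_2+k_3$. Ichino [13] reduced the general case to a local problem: at each place one has to find a test vector and integrate its matrix coefficient.

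Many cases of this problem have been solved, see [4, 10, 12, 14, 19, 20, 24, 25]. The most general explicit formula known to us is that of Hsieh [9], who assumes that $\gcd(N_1,N_2,N_3)$ is square free. Dall'Ava and Horawa [5] also allow conductor exponent 2 at odd primes where the quaternion algebra ramifies. The obstacle to a general formula is a prime at which all three forms are supercuspidal. Dimitrov and Nyssen [6] left the existence of explicit test vectors open in this case. Hu computed the local integral when one conductor dominates the others [10], and bounded it from above when the two largest conductors agree [11].

We prove a formula for all levels, characters and weights (Theorem 5.2). It has the shape of the formula in [1]: the central value is an explicit constant times the three Petersson norms times the absolute square of one period. For $k_1<k_2+k_3$ this period is a finite sum over the ideal classes of an Eichler order.

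The method is to attach to each translate of a new vector a segment in the Bruhat–Tits tree (Section 1). In Section 2 we show that the Rankin–Selberg conductor of two supercuspidal representations can be read off from the stabilizer of one vector in their tensor product. This conductor tells us where to put the third segment. After twisting, every local triple belongs to one of five types. For four of them a product of translated new vectors is a test vector, and its integral is given by a single formula (Theorem 3.3). For the fifth type we prove that the three segments must have the same midpoint. The test vector is then the unique invariant vector in a finite dimensional tensor product (Theorem 4.1), just as at the infinite place in [1]. No classification of supercuspidal representations is used, so the prime 2 needs no separate treatment.

The new local results are those for three supercuspidal representations whose two largest conductors agree. The other cases are known at least in essence; we include them, with references, to obtain one normalization. That the position of a new vector should depend on a Rankin–Selberg conductor appears, for a non-supercuspidal third representation, in [9] and in the work of Hu, Michel and Nelson [12]. For the fifth type our test vector is in general not a pure tensor. We show that some twisted product of new vectors is also a test vector, by evaluating a sum over the twists, but we have no closed formula for its individual terms. An example shows that they can vanish.

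*Notations* In Sections 1–4, $F$ is a finite extension of $\mathbf Q_p$ with integers $\mathfrak o$, prime ideal $\mathfrak p=\varpi\mathfrak o$ and residue field of order $q$. We put $\zeta=q/(q-1)$ and $\kappa=q/(q+1)$. The group $G=GL_2(F)$ has center $Z$, and
$$\mathbf a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad \mathbf n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad \bar{\mathbf n}(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad w_c=\begin{pmatrix}0&1\\ \varpi^c&0\end{pmatrix}.$$
The measures on $F$, $F^\times$, $Z\backslash G$ give volume 1 to $\mathfrak o$, $\mathfrak o^\times$ and the image of $GL_2(\mathfrak o)$.

A representation $\pi$ of $G$ is always irreducible, unitary and tempered. It has a central character $\omega$, a Weil–Deligne parameter $\sigma$ and a conductor exponent $c(\pi)$. It is *minimal* if no twist has smaller conductor. Local factors of tensor products are those of the parameters. We realize $\pi$ in its Kirillov model [16] for a character $\psi$ of conductor $\mathfrak o$, so that $\mathbf n(b)\mathbf a(y)\varphi(z)=\psi(bz)\varphi(yz)$ and $\|\varphi\|^2=\int|\varphi|^2d^\times z$. The *slope* of a ramified irreducible representation $\tau$ of the Weil group is $c(\tau)/\dim\tau-1$; it is the largest upper index of a ramification group acting nontrivially.

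## 1. New vectors and the tree

Let $c=c(\pi)$ and $L(s,\pi)=\sum_{j\ge0}\lambda(j)q^{-js}$. The new vector $v$ of $\pi$ [3] is supported in $\mathfrak o$ and has the value $\lambda(j)q^{-j/2}$ on $\varpi^j\mathfrak o^\times$. Up to a factor of modulus one, $w_cv$ is the new vector of $\pi\otimes\omega^{-1}\cong\pi^\vee$. We put $v^{[j]}=\mathbf a(\varpi^{-j})v$; classically this is the passage from $f(z)$ to $f(p^jz)$.

We identify the standard apartment of the tree of $G$ with $\mathbf R$, the vertices being the integers. Then $\mathbf a(\varpi^{-j})$ acts by $x\mapsto x+j$ and $w_c$ by $x\mapsto c-x$. The element $\mathbf n(b)$ fixes the points $x\ge-\operatorname{ord}b$, and $\bar{\mathbf n}(b)$ fixes the points $x\le\operatorname{ord}b$. The segment attached to $v^{[j]}$ is $[j,j+c]$.

For a character $\chi$ of $\mathfrak o^\times$ let $\varphi_\chi$ be the component of $\varphi$ on which $\mathbf a(\mathfrak o^\times)$ acts by $\chi$. We call $\chi$ a *weight* of $\varphi$ if $\varphi_\chi\ne0$.

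**Lemma 1.1** *Let $\varphi=v^{[j]}$. Let $\varphi^+$ and $\varphi^-$ be obtained from $\varphi$ by subtracting its average over $\mathbf n(\mathfrak p^{-j-1})$ and over $\bar{\mathbf n}(\mathfrak p^{j+c-1})$ respectively. Then $\langle\varphi,\varphi^\pm\rangle=\|\varphi^\pm\|^2=1$, and $\varphi^\pm=\varphi$ if $L(s,\pi)=1$. With $\alpha=-j-\operatorname{ord}b$ the following hold.*

*a) The weights of $\mathbf n(b)\varphi$ have conductor at most $\max(\alpha,0)$, and $\mathbf n(b)\varphi=\varphi$ for $\alpha\le0$.*

*b) For $\alpha\ge2$ the weights of $\mathbf n(b)\varphi^+$ have conductor exactly $\alpha$.*

*c) For $\alpha=1$ one has $(\mathbf n(b)\varphi)_1=\varphi-\zeta\varphi^+$.*

*The same assertions hold for $\bar{\mathbf n}(b)$ and $\varphi^-$, with $j+c-\operatorname{ord}b$ in place of $\alpha$.*

*Proof.* We may take $j=0$. Then $\varphi^+=1_{\mathfrak o^\times}$, and a)–c) are the usual properties of the Gauss sums $\int_{\mathfrak o^\times}\psi(bz)\chi^{-1}(z)d^\times z$. For $\bar{\mathbf n}$ we apply this to $\pi\otimes\omega^{-1}$. Indeed $w_c\bar{\mathbf n}(b)=\mathbf n(\varpi^{-c}b)w_c$, and $w_c$ turns the weight $\chi$ for $\pi$ into the weight $\chi^{-1}$ for $\pi\otimes\omega^{-1}$. ∎

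Now let $\pi$ be minimal and supercuspidal. Put $m=\lfloor c/2\rfloor\ge1$ and $x=c/2$. The stabilizer $K_x$ of $x$ is generated by $Z$, $w_c$ and
$$P=\mathbf a(\mathfrak o^\times)\,\mathbf n(\mathfrak p^{-m}).$$
Its volume modulo $Z$ is $1$ for even $c$ and $2/(q+1)$ for odd $c$. Let $V\subset\pi$ be the space of functions supported on $\mathfrak o^\times$ and invariant under $1+\mathfrak p^m$. It has dimension $q^m/\zeta$. The next lemma is a form of Kutzko's theorem [17].

**Lemma 1.2** *The space $V$ is an irreducible $K_x$-module on which $\left(\begin{smallmatrix}1+\mathfrak p^m&\mathfrak o\\ \mathfrak p^c&1+\mathfrak p^m\end{smallmatrix}\right)$ acts trivially. The representation $\pi$ is the orthogonal sum of the spaces $V^{gx}:=gV$ for $g\in G/K_x$. In particular it is compactly induced from $V$.*

*Proof.* The slope of $\sigma$ is $c/2-1$. Hence $c(\omega)\le m$, and by minimality $c(\pi\otimes\chi)=c$ whenever $c(\chi)\le m$. The functions $\chi1_{\mathfrak o^\times}$ with $c(\chi)\le m$ form a basis of $V$. Such a function is the new vector of $\pi\otimes\chi^{-1}$, so $w_c$ maps it to a multiple of $\omega\chi^{-1}1_{\mathfrak o^\times}$. Thus $V$ is stable under $K_x$, and it is irreducible already under $P$. The groups $\mathbf n(\mathfrak o)$ and $\mathbf a(1+\mathfrak p^m)$ and their conjugates under $w_c$ act trivially, and they generate the group in the assertion.

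Every point $gx\neq x$ can be moved by $K_x$ to a point $x+j$ with $0\ne j\in\mathbf Z$. The functions in $V^{x+j}$ are supported on $\varpi^j\mathfrak o^\times$, which gives the orthogonality. The spaces $gV$ span $\pi$ because $\pi$ is irreducible. ∎

Consider now $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$ with $\omega_1\omega_2\omega_3=1$, and let $\epsilon=\pm1$ be the root number of $\sigma_1\otimes\sigma_2\otimes\sigma_3$. Objects attached to $\pi_i$ carry the index $i$. By Prasad's theorem [21, 22], the space of $G$-invariant linear forms on $\Pi$ has dimension 1 if $\epsilon=1$ and is zero otherwise. Moreover $\epsilon=-1$ holds exactly if the $\pi_i$ transfer to the quaternion division algebra and the product of the transfers has an invariant linear form, which is again unique.

The local integral to be computed is
$$I(\varphi,\varphi')=\int_{Z\backslash G}\langle g\varphi,\varphi'\rangle\,dg,\qquad I(\varphi)=I(\varphi,\varphi).$$
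It converges absolutely [13, Lemma 2.1] and is $G$-invariant in each variable. In the coordinates $g=\bar{\mathbf n}(-b')\mathbf a(y)\mathbf n(b)$ the Haar measure is $\kappa|y|\,d^\times y\,db\,db'$; the constant is fixed by the volume $1/(q+1)$ of the Iwahori subgroup. Averaging $y$ over cosets of $\mathfrak o^\times$ we get for pure tensors
$$I(\varphi,\varphi')=\kappa\iiint\sum_{\chi_1\chi_2\chi_3=1}\ \prod_{i=1}^3\big\langle\mathbf a(y)(\mathbf n(b)\varphi_i)_{\chi_i},(\bar{\mathbf n}(b')\varphi_i')_{\chi_i}\big\rangle\,|y|\,d^\times y\,db\,db'.\tag{1.1}$$

## 2. Pairs of supercuspidal representations

In this section $\pi_1,\pi_2$ are minimal and supercuspidal with the same conductor $c$. We write $\omega=\omega_1\omega_2$ and $c_{12}=c(\sigma_1\otimes\sigma_2)$. The pair is called *dual* if $\pi_2\cong\pi_1^\vee\otimes\mu$ with $\mu$ unramified. If it is not dual, $\sigma_1\otimes\sigma_2$ has no inertia invariants.

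The $K_x$-module $W=V_1\otimes V_2$ consists of the functions of two units $z_1,z_2$ modulo $\mathfrak p^m$. For $1\le h\le m$ let $u_h\in W$ be the characteristic function of the set $z_1+z_2\in\mathfrak p^h$. It is the average of $v_1\otimes v_2$ over $\mathbf n(\mathfrak p^{-h})$, and
$$\langle u_h,v_1\otimes v_2\rangle=\|u_h\|^2=\zeta q^{-h}.\tag{2.1}$$
The vector $u=u_m$ spans the space of $P$-invariants in $W$. Let $\nu$ be the least integer $\ge c-m$ such that $\bar{\mathbf n}(\mathfrak p^\nu)$ fixes $u$. By Lemma 1.2 we have $\nu\le c$. Put $r=\max(c(\omega),1)$.

**Lemma 2.1** *a) The pair is dual if and only if $\omega$ is unramified and $\nu=c-m$. In that case $K_x$ acts on $u$ by $\mu\circ\det$.*

*b) Let $2\nu>c+2r$. Then the average of $u$ over $\bar{\mathbf n}(\mathfrak p^{\nu-1})$ is zero, and $W$ has no nonzero vector fixed by*
$$K'=\begin{pmatrix}\mathfrak o^\times&\mathfrak p^{-m}\\ \mathfrak p^{\nu-1}&1+\mathfrak p^{\nu-1-m}\end{pmatrix}.$$

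*c) Let $c-m\le t\le c-1$. On $V_1$ the action of $\bar{\mathbf n}(\mathfrak p^t)$ commutes with those of $\mathbf a(1+\mathfrak p^{c-t})$ and $\mathbf n(\mathfrak p^{m-t})$.*

*Proof.* a) For a dual pair the pairing $\int\varphi_1(z)\varphi_2(-z)\mu^{-1}(z)d^\times z$ transforms under $G$ by $\mu\circ\det$. On $W$ it is a nonzero multiple of $\langle\,\cdot\,,u\rangle$. This gives one implication and the last assertion.

Conversely, let $\omega$ be unramified and $\nu=c-m$. Then $u$ spans the invariants of the maximal compact subgroup $K_x^0$ of $K_x$. This subgroup is the kernel of $\operatorname{ord}\circ\det$ on $K_x$. So $K_x$ acts on $u$ by $\mu\circ\det$ for some unramified $\mu$. Hence $V_2\cong V_1^\vee\otimes\mu$, and Lemma 1.2 shows that the pair is dual.

b) We have $\nu-1-m\ge r$. So $K'$ is a subgroup of $K_x$, and it is the product of $\bar{\mathbf n}(\mathfrak p^{\nu-1})$, $P$ and a group of scalars on which $\omega$ is trivial. A vector fixed by $K'$ is a multiple of $u$, hence zero by the definition of $\nu$. The average of $u$ over $\bar{\mathbf n}(\mathfrak p^{\nu-1})$ equals its average over $K'$.

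c) Let $b'\in\mathfrak p^t$. The commutator of $\bar{\mathbf n}(b')$ with an element of $\mathbf a(1+\mathfrak p^{c-t})$ lies in $\bar{\mathbf n}(\mathfrak p^c)$. For $b\in\mathfrak p^{m-t}$ we have
$$\mathbf n(b)\bar{\mathbf n}(b')\mathbf n(-b)\bar{\mathbf n}(-b')=\begin{pmatrix}1+bb'+b^2b'^2&-b^2b'\\ bb'^2&1-bb'\end{pmatrix}.$$
Since $c-m\le t\le2m$, this acts trivially by Lemma 1.2. ∎

**Lemma 2.2** *One has $c_{12}=2\nu$ if $\omega$ is unramified, and also if one of the numbers $c_{12}$, $2\nu$ exceeds $c+2c(\omega)$.*

*Proof.* For a minimal supercuspidal representation $c(\sigma\otimes\sigma^\vee)=2\lceil c/2\rceil$ by [2, Theorem 6.5]. Together with Lemma 2.1 a) this settles dual pairs. We may therefore assume that the pair is not dual, so that its Rankin–Selberg $L$-factor is 1.

Put $\mathcal W(g)=(gu)(1,-1)$. This is a sum of products of Whittaker functions of $\pi_1$ and $\pi_2$, and it is left invariant under $\mathbf n(F)$. Since $G=\mathbf n(F)\mathbf a(F^\times)K_x$ and $K_x$ preserves $W$, it is supported on $\mathbf n(F)K_x$. On row vectors put $\|\xi\|=\max(q^{c/2}|\xi_1|,|\xi_2|)$. Checking on generators gives $\|\xi k\|=|\det k|^{1/2}\|\xi\|$ for $k\in K_x$. Hence
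$$|\det g|=\|(0,1)g\|^2\quad\text{on the support of }\mathcal W.\tag{2.2}$$

For a Schwartz function $\Phi$ on $F^2$ let $\hat\Phi(\xi)=\int\Phi(\xi')\psi(\xi_2\xi_1'-\xi_1\xi_2')d\xi'$. The local functional equation [15, §14] says that, with a constant $C\neq0$ and integration over $\mathbf n(F)\backslash G$,
$$\int\mathcal W(g)\hat\Phi((0,1)g)\,\omega^{-1}(\det g)|\det g|^{1-s}dg=Cq^{-c_{12}s}\int\mathcal W(g)\Phi((0,1)g)|\det g|^sdg.$$
If $\Phi$ is supported on $\|\xi\|=1$, the integral on the right is a constant $\mathcal Z(\Phi)$. Comparing powers of $q^{-s}$ by means of (2.2) we see:
$$\text{if }\mathcal Z(\Phi)\neq0,\text{ the support of }\hat\Phi\text{ contains a }\xi\text{ with }\|\xi\|=q^{c_{12}/2}.\tag{2.3}$$

For $t\ge c-m$ let $\Phi_t(\xi)=1_{\mathfrak p^t}(\xi_1)\,\omega^{-1}(\xi_2)1_{\mathfrak o^\times}(\xi_2)$. Writing $g=z\,\mathbf a(y)\bar{\mathbf n}(b)$ we find that $\mathcal Z(\Phi_t)$ is a nonzero multiple of $\int_{\mathfrak p^t}\langle\bar{\mathbf n}(b)u,u\rangle db$. Moreover $\hat\Phi_t(\xi)=q^{-t}1_{\mathfrak p^{-t}}(\xi_2)\phi(\xi_1)$, where $\phi$ is independent of $t$ and supported in $\mathfrak p^{-r}$. Applying (2.3) to $\Phi_\nu$ gives
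$$c_{12}\le\max(2\nu,c+2r).$$
If $2\nu>c+2r$, then $\mathcal Z(\Phi_{\nu-1})=0$ by Lemma 2.1 b), and the transform of $\Phi_\nu-q^{-1}\Phi_{\nu-1}$ is supported on $\|\xi\|=q^\nu$. So $c_{12}=2\nu$ in this case. These two facts prove the lemma for ramified $\omega$.

There remains the case that $\omega$ is unramified and $2\nu\le c+2$. As $\nu>c-m$, the number $c$ is even and $\nu=m+1$. Take $\Phi=\Phi_\nu-(q+1)^{-1}1_{\|\xi\|=1}$. The second term does not contribute to $\mathcal Z(\Phi)$, because $W$ has no $K_x^0$-invariants. The function $\Phi$ is supported in the lattice $\Lambda=\mathfrak p^m\times\mathfrak o$, is invariant under $\varpi\Lambda$ and has integral zero. Hence $\hat\Phi$ is supported on $\|\xi\|=q^{m+1}$, and (2.3) finishes the proof. ∎

## 3. The local factors

Twisting the $\pi_i$ by unitary characters with product 1 changes neither the $G$-module $\Pi$ nor its local factors. We use this freedom to normalize the triple.

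**Definition 3.1** *The triple is reduced if, after renumbering, it has one of the following types. For the types A–D we also define an integer $n$.*

- **A.** $\pi_3$ is the principal series $\pi(\mu,\mu')$ with $\mu$ unramified and $\mu'$ ramified, and $L(s,\pi_1\times\pi_2)=\sum_j\lambda_1(j)\lambda_2(j)q^{-js}$. Here $n=\max c_i$.
- **B.** $1\ge c_1\ge c_2\ge c_3$ and the $\omega_i$ are unramified. Here $n=c_1$.
- **C.** $c_1>\max(c_2,c_3)$ and $L(s,\pi_1)=L(s,\Pi)=1$. Here $n=c_1$.
- **D.** All $\pi_i$ are minimal, and $\pi_1,\pi_2$ are supercuspidal with $c_1=c_2=c\ge c_3$. Either $\pi_3$ is unramified or special, or it is supercuspidal and $c_{12}>c+c_3$. Here $n=c_{12}/2$.
- **E.** All $\pi_i$ are minimal and supercuspidal, $c_1=c_2=c\ge c_3$ and $c_{12}\le c+c_3$.

In type D we have $2c(\omega_1\omega_2)=2c(\omega_3)\le c_3$, so $n=\nu$ by Lemma 2.2. Each type is preserved by unramified twists with product 1.

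**Lemma 3.2** *Every triple has a reduced twist.*

*Proof.* Suppose first that one of the representations is a principal series whose two characters have ramified quotient. After a twist we may assume that it is $\pi_3$ and has the form required in A. Then $\omega_1\omega_2$ is ramified. If $\sigma_1\otimes\sigma_2$ has no inertia invariants, both sides of the identity in A are 1.

Otherwise $\sigma_1$ and $\sigma_2$ are both reducible. For if one were irreducible, the other would be an unramified twist of its dual, and $\omega_1\omega_2$ would be unramified. Write $\sigma_i=\mu_i\oplus\mu_i'$ on the Weil group, with $\mu_1\mu_2$ unramified, and twist so that $\mu_1$ and $\mu_2$ are unramified. Then $\mu_1'\mu_2'$ is ramified, and by symmetry we may assume that $\mu_2'$ is. Now $\lambda_2(j)=\mu_2(\varpi)^j$ and $L(s,\pi_1\times\pi_2)=L(s,\pi_1\otimes\mu_2)$. This is the identity in A.

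If there is no such principal series, number the $\pi_i$ by decreasing conductors of their minimal twists, and twist so that $\pi_2,\pi_3$ are minimal. Then $c_1\ge c_2\ge c_3$. For $c_1\le1$ we have type B. For $c_1=c_2\ge2$ also $\pi_1$ is minimal, and we have type D or E. In the remaining case $\sigma_1$ has no inertia invariants and has the single slope $c_1/2-1$. The Weil group acts on $\sigma_2\otimes\sigma_3$ either without ramification or with smaller slopes. So $L(s,\Pi)=1$ and we have type C. ∎

**Theorem 3.3** *Let the triple be of type A, B, C or D with $\epsilon=1$, and put $\mathbf v=v_1\otimes v_2\otimes v_3^{[n-c_3]}$. Then*
$$I(\mathbf v)=\delta\,\kappa\,\zeta^2q^{-n}L(\tfrac12,\Pi).\tag{3.1}$$
*Here $\delta=1$ unless the type is B or D and $2n=c_1+c_3$. In that case $\delta=\kappa^{-2}$ for even $c_1$ and $\delta=2$ for odd $c_1$.*

The proof occupies the rest of this section. We write $v_3'=v_3^{[n-c_3]}$ and $\|\mathbf v\|^2=\prod\|v_i\|^2$.

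**A: The case of a ramified principal series**

(Test vectors of this kind occur in [6].) Realize $\pi_3$ in its induced model, with the norm of $L^2(GL_2(\mathfrak o))$. By Michel and Venkatesh [18, Lemma 3.4.2] (see also [9, Proposition 5.1]), Whittaker functions $W_1,W_2$ and $f\in\pi_3$ satisfy, with our measures,
$$I(W_1\otimes W_2\otimes f)=\zeta\,\Big|\int_{GL_2(\mathfrak o)}\int_{F^\times}W_1(\mathbf a(y)k)W_2(\mathbf a(-y)k)f(\mathbf a(y)k)\frac{d^\times y}{|y|}dk\Big|^2.$$
The vector $v_3'$ is proportional to the $f$ which on $GL_2(\mathfrak o)$ equals $\mu'(k_{22})$ for $k_{21}\in\mathfrak p^n$ and vanishes otherwise. We have $\|f\|^2=\kappa q^{-n}$ and $\|v_3\|^2=\zeta$. For new vectors $W_1,W_2$ the double integral is
$$\kappa q^{-n}\sum_j\lambda_1(j)\lambda_2(j)\mu(\varpi)^jq^{-j/2}=\kappa q^{-n}L(\tfrac12,\pi_1\times\pi_2\otimes\mu).$$
The dual of $\sigma_1\otimes\sigma_2\otimes\mu$ is $\sigma_1\otimes\sigma_2\otimes\mu'$. So the absolute square of the last $L$-value is $L(\frac12,\Pi)$, and (3.1) follows.

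**B: The square free case**

An unramified twist makes the $\omega_i$ trivial. The normalized integral
$$\frac{I(\mathbf v)}{\|\mathbf v\|^2}\cdot\frac{\prod_iL(1,\mathrm{Ad}\,\pi_i)}{(\kappa\zeta)^2L(\frac12,\Pi)}$$
is known to be $1$, $\frac1{q+1}$, $\frac1q$, $\frac{2(q+1)}{q^2}$ when $0,1,2,3$ of the $\pi_i$ are special; see [13, Lemma 2.2], [14, §7], [19, §4], [25] and [9, §6]. Now $\|v_i\|^2$ equals $\kappa^{-1}L(1,\mathrm{Ad}\,\pi_i)$ for unramified $\pi_i$, and $L(1,\mathrm{Ad}\,\pi_i)=\kappa\zeta$ for special $\pi_i$. This gives (3.1).

**C: The case of one dominant conductor**

(This is essentially the case of Hu [10], from whom we take the idea of comparing conductors of weights.) In (1.1) put $\alpha=-\operatorname{ord}b$ and $\beta=n-\operatorname{ord}b'$. By Lemma 1.1 a nonzero term has
$$c(\chi_2)\le\max(\beta-1,0),\qquad c(\chi_3)\le\max(\alpha-1,0).$$
If $\max(\alpha,\beta)\ge2$, it also has $c(\chi_1)=\max(\alpha,\beta)$, which contradicts $\chi_1\chi_2\chi_3=1$. Hence $\alpha,\beta\le1$ and all $\chi_i$ are trivial.

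The first factor in (1.1) is then $1_{\mathfrak o^\times}(y)\theta(\alpha)\theta(\beta)$, where $\theta(1)=1-\zeta$ and $\theta=1$ otherwise. For a unit $y$ the other two factors are $\langle\mathbf n(b)v_2,v_2\rangle$ and $\langle v_3',\bar{\mathbf n}(b')v_3'\rangle$. By Lemma 1.1 c) the integral over $b$ is
$$\|v_2\|^2+(q-1)(1-\zeta)(\|v_2\|^2-\zeta)=\zeta.$$
In the same way the integral over $b'$ is $\zeta q^{-n}$. This proves (3.1).

**D I: The case $2n>c+\max(c_3,2)$**

This includes all triples of type D with $\pi_3$ supercuspidal. Lemma 2.1 b) applies, and $m+2\le n\le c$. With $h=c-n+1$ we have
$$1\le h\le m,\qquad h\le n-c_3.$$

We first check that $L(s,\Pi)=1$. For $c_3\le1$ this holds because the pair $\pi_1,\pi_2$ is not dual. For supercuspidal $\pi_3$, an inertia invariant would give an unramified twist of $\sigma_3^\vee$ inside $\sigma_1\otimes\sigma_2$. Its complement has dimension 2 and slopes at most $c/2-1$. This would imply $c_{12}\le c_3+c$, contrary to our assumption.

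Put $\mathbf v'=v_1\otimes v_2\otimes(v_3')^-$. We claim that $I(\mathbf v)=I(\mathbf v,\mathbf v')$. For supercuspidal $\pi_3$ we have $\mathbf v'=\mathbf v$. Otherwise $v_3'$ is fixed by $P$ and by the unit scalars, so $v_3'-(v_3')^-$ is its average over $K'$. By Lemma 2.1 b) the average of $\mathbf v-\mathbf v'$ over $K'$ is then zero, which proves the claim.

We apply (1.1) to $I(\mathbf v,\mathbf v')$, now with $\alpha=-\operatorname{ord}b$ and $\beta=c-\operatorname{ord}b'$. Suppose that a term with $\max(\alpha,\beta)>h$ is nonzero. Lemma 1.1 for the first factor gives $\alpha=c(\chi_1)=\beta$. For the third factor it gives both
$$c(\chi_3)=\beta-h+1\qquad\text{and}\qquad c(\chi_3)\le\max(\alpha-n+c_3,0)\le\beta-h.$$
This is impossible, so only $b\in\mathfrak p^{-h}$ and $b'\in\mathfrak p^{n-1}$ contribute.

For these, $\mathbf n(b)$ and $\bar{\mathbf n}(b')$ lie in $K_x$, so $y$ must be a unit. Also $\mathbf n(b)$ fixes $v_3'$. Integration over $y$ and $b$ leaves
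$$I(\mathbf v)=\kappa q^h\int_{\mathfrak p^{n-1}}\langle u_h,\bar{\mathbf n}(b')(v_1\otimes v_2)\rangle\,\langle v_3',\bar{\mathbf n}(b')(v_3')^-\rangle\,db'.\tag{3.2}$$

Now $u_h=\sum_y(\mathbf a(y)\otimes1)u$, where $y$ runs over $(1+\mathfrak p^h)/(1+\mathfrak p^m)$. By Lemma 2.1 c) these operators commute with $\bar{\mathbf n}(\mathfrak p^{n-1})$. So $u_h$, like $u$, is fixed by $\bar{\mathbf n}(\mathfrak p^n)$ and has average zero over $\bar{\mathbf n}(\mathfrak p^{n-1})$. By (2.1) the first factor in (3.2) therefore equals $\zeta q^{-h}$ on $\mathfrak p^n$, and its total integral is zero. The second factor is $1$ on $\mathfrak p^n$ and $1-\zeta$ elsewhere. We obtain
$$I(\mathbf v)=\kappa q^h\cdot\zeta q^{-h}\cdot\zeta q^{-n},$$
which is (3.1).

**D II: The case $c_3\le1$, $n\le m+1$**

(Compare [9, §6].) If the pair $\pi_1,\pi_2$ is dual, we make an unramified twist so that $\pi_2=\pi_1^\vee$ and $\omega_3=1$. Let $\eta$ be the unramified quadratic character. For even $c$ we have $\pi_1\otimes\eta\cong\pi_1$, since $\eta\circ\det$ is trivial on $K_x$. For odd $c$ this fails, since a parameter induced from the unramified quadratic extension has even conductor. For a dual pair $L(s,\Pi)$ is thus $L(s,\pi_3)L(s,\pi_3\otimes\eta)$ if $c$ is even, and $L(s,\pi_3)$ if $c$ is odd.

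If the pair is dual and $\pi_3$ is special, then $\epsilon=1$ forces $c$ to be odd and $\pi_3=\mathrm{St}\otimes\eta$. In the other cases the natural pairing is an invariant form for the division algebra.

It follows that the segment of $v_3'$ always lies in $[m,m+1]$. The Iwahori subgroup $J$ of this edge fixes $u$ and $v_3'$, and $I(\mathbf v)=I(u\otimes v_3')$. The integrand is supported on $K_x=ZJ\cup ZJwJ$, where $w=\varpi^{-m}w_c$. Put $q_x=q$ for even $c$ and $q_x=1$ for odd $c$. Then
$$I(\mathbf v)=\frac{\|u\|^2\|v_3\|^2+q_x\langle wu,u\rangle\langle wv_3',v_3'\rangle}{q+1},\qquad\|u\|^2=\zeta q^{-m}.\tag{3.3}$$
There are three possibilities.

*(i) $c$ is even and $n=m$.* The pair is dual, $\pi_3$ is unramified, and $w$ fixes $u$ and $v_3'$. So $I(\mathbf v)=\zeta q^{-n}\kappa^{-1}L(1,\mathrm{Ad}\,\pi_3)$. Since $L(1,\mathrm{Ad}\,\pi_3)=\zeta L(\frac12,\Pi)$, this is (3.1) with $\delta=\kappa^{-2}$.

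*(ii) $c$ is even and $n=m+1$.* The pair is not dual and $L(s,\Pi)=1$. The average of $u$ over $K_x^0$ is zero, so $q\langle wu,u\rangle=-\|u\|^2$. As $\bar{\mathbf n}(\varpi^m)\in JwJ$, Lemma 1.1 c) gives $\langle wv_3',v_3'\rangle=\|v_3\|^2-\zeta$. Hence (3.3) equals $\kappa\zeta^2q^{-n}$.

*(iii) $c$ is odd.* The pair is dual, $n=m+1$ and $wu=u$. So (3.3) equals
$$\kappa\zeta q^{-n}\big(\|v_3\|^2+\langle wv_3',v_3'\rangle\big).$$
For $\pi_3=\mathrm{St}\otimes\eta$ we have $wv_3'=v_3'$, and the bracket is $2\kappa\zeta=2\zeta L(\frac12,\pi_3)$. For unramified $\pi_3$ the bracket is
$$\kappa^{-1}L(1,\mathrm{Ad}\,\pi_3)\Big(1+\frac{q^{1/2}\lambda_3(1)}{q+1}\Big)=\zeta L(\tfrac12,\pi_3).$$
This completes the proof of Theorem 3.3. ∎

## 4. The case of a common midpoint

Let the triple be of type E, and keep the notation of Section 2. By Lemma 1.2, $\Pi$ is the sum of the spaces $V_1^{x_1}\otimes V_2^{x_2}\otimes V_3^{x_3}$, where the $x_i$ are points of the tree. Compact induction was already used for the existence of trilinear forms in [21]. Here we need to know on which summands the form is nonzero.

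**Theorem 4.1** *Let the triple be of type E with $\epsilon=1$, and let $\ell\ne0$ be an invariant linear form. Then $\ell$ vanishes on $V_1^{x_1}\otimes V_2^{x_2}\otimes V_3^{x_3}$ unless $x_1=x_2=x_3$. In particular $c\equiv c_3\bmod2$. The $K_x$-invariants in $U=V_1^x\otimes V_2^x\otimes V_3^x$ form a line. If $T$ is a unit vector on this line, then*
$$I(\varphi)=\operatorname{vol}(Z\backslash K_x)\,|\langle\varphi,T\rangle|^2\qquad(\varphi\in U).\tag{4.1}$$

*Proof.* Suppose that $\ell$ is nonzero on the summand belonging to $x_1,x_2,x_3$.

We start with a remark for points $x_i\in\mathbf R$. The functions in $V_i^{x_i}$ are supported on $\operatorname{ord}z_i=x_i-c_i/2$. Averaging over a large compact subgroup of $\mathbf n(F)$ kills every function whose support misses the plane $z_1+z_2+z_3=0$. Hence the minimum of the numbers $x_i-c_i/2$ is attained at least twice. This remains true if $V_3^{x_3}$ is replaced by $\mathbf n(b)V_3^{x_3}$, since supports do not change. Applying $w_0$ we see that, for points in $\mathbf R$, the maximum of the numbers $x_i+c_i/2$ is also attained at least twice.

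*First step: $x_1=x_2$.* Otherwise we may assume that $x_1<x_2$ lie in $\mathbf R$. Write $x_3=\mathbf n(b)x'$ with $x'\in\mathbf R$. The remark gives
$$x'-c_3/2=x_1-c/2=:j.$$
The group $\mathbf a(1+\mathfrak p^m)$ acts trivially on $V_1^{x_1}$, $V_2^{x_2}$ and $V_3^{x'}$. Averaging over it kills the functions $\psi(bz)\varphi(z)$ with $\varphi\in V_3^{x'}$, unless $\operatorname{ord}b+j+m\ge0$. Therefore $-\operatorname{ord}b\le j+m\le x_1$, which means that $\mathbf n(b)$ fixes $x_1$ and $x_2$. Applying $\mathbf n(-b)$ we may assume $x_3=x'$. The remark now gives $x'+c_3/2=x_2+c/2$. Hence $c_3=c+x_2-x_1>c$, a contradiction.

*Second step: $x_3=x_1$.* Otherwise we may assume that $x_1=x_2=x$ and that $x_3>x$ lies in $\mathbf R$. Put $t=x_3+c_3/2-1$. This is an integer with $2(t+1)>c+c_3$, and $t\le c-1$ by the remark. In particular $t\ge m+m_3\ge c-m$. Since $c_{12}\le c+c_3$ and $2c(\omega_1\omega_2)\le c_3$, Lemma 2.2 shows that $2\nu\le c+c_3$. So $\nu\le t$, and $\bar{\mathbf n}(\mathfrak p^t)$ fixes $u$.

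Let $h=\min(t+1-c_3,m)$. The inequalities above give $h\ge c-t\ge1$. The subgroup
$$H=\mathbf a(1+\mathfrak p^{m_3})\,\mathbf n(\mathfrak p^{-h})$$
of $K_x$ acts trivially on $V_3^{x_3}$. Hence $\ell$ is nonzero on $W^H\otimes V_3^{x_3}$.

A function in $W^H$ is supported on the sets $z_2\equiv-yz_1\bmod\mathfrak p^m$ with $y\in1+\mathfrak p^h$. On each of them it depends only on $z_1$ modulo $\mathfrak p^{m_3}$. So $W^H$ is spanned by the vectors
$$(\mathbf n(b)\mathbf a(y)\otimes1)\,u,\qquad b\in\mathfrak p^{-m_3},\quad y\in1+\mathfrak p^h.$$
By Lemma 2.1 c) all of these are fixed by $\bar{\mathbf n}(\mathfrak p^t)$. On the other hand $V_3^{x_3}$ is spanned by translates of new vectors of twists of $\pi_3$ whose segments end at $t+1$. By Lemma 1.1 their averages over $\bar{\mathbf n}(\mathfrak p^t)$ vanish. So $\ell$ is zero on $W^H\otimes V_3^{x_3}$, again a contradiction.

Thus $x_1=x_2=x_3$. A point $x_i$ is a vertex exactly if $c_i$ is even, which gives the congruence. Since $\ell$ is nonzero on $U$, we have $U^{K_x}\neq0$. By Lemma 1.2 the matrix coefficients of $U$ are supported on $K_x$. So $I(\varphi)$ is $\operatorname{vol}(Z\backslash K_x)$ times the squared norm of the projection of $\varphi$ to $U^{K_x}$. Finally $I$ has rank at most one because $\ell$ is unique, and therefore $U^{K_x}$ is a line. ∎

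The vector $T$ can be written down. Let $e$ be the average over $P$ and $A=ew_ce$, acting on $U$. Then $A$ is the average over $Jw_cJ$, and the quadratic relation of the Iwahori–Hecke algebra shows that the projection onto $\mathbf CT$ is $(A+q_xA^2)/(1+q_x)$. In the basis of twisted new vectors $w_c$ is a monomial matrix, whose entries are given by the Atkin–Lehner pseudo-eigenvalues of the twists.

**Corollary 4.2** *In the situation of Theorem 4.1 put*
$$\mathbf v^\chi=\chi^{-1}1_{\mathfrak o^\times}\otimes1_{\mathfrak o^\times}\otimes(\chi1_{\mathfrak o^\times})^{[(c-c_3)/2]}.$$
*Then*
$$\sum_{c(\chi)\le m_3}I(\mathbf v^\chi)=\zeta q^{-m}\operatorname{vol}(Z\backslash K_x).$$
*Consequently every triple with $\epsilon=1$ has a twist for which a product of translated new vectors is a test vector.*

*Proof.* Let $\varphi_1,\varphi_3$ run over the orthonormal bases of twisted new vectors. The Hermitian form $\varphi\mapsto\sum|\langle\varphi_1\otimes\varphi\otimes\varphi_3,T\rangle|^2$ on $V_2$ is $K_x$-invariant and has trace 1. So it equals $\|\varphi\|^2/\dim V_2$. Take $\varphi=v_2$. As $T$ has trivial weight, only the vectors $\mathbf v^\chi$ contribute, and (4.1) gives the formula. The last assertion follows from this, Lemma 3.2 and Theorem 3.3. ∎

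**Remark**: Theorem 3.3 does not extend to type E. Let $q=7$ and let $\theta$ be a character of order 4 of $\mathbf F_{49}^\times/\mathbf F_7^\times$. Take all $\pi_i$ equal, of conductor 2, with $V$ the cuspidal representation of $PGL_2(\mathbf F_7)$ attached to $\theta$. The character table gives
$$\dim(V^{\otimes3})^{K_x}=(216-48+21\cdot8)/336=1,$$
so $\epsilon=1$. On the six antidiagonal elements the character of $V$ takes each of the values $0$ and $-2$ three times, so $w_2v=-v$. Hence $\ell(v\otimes v\otimes v)=0$; this is the sign obstruction pointed out in [6]. By Theorem 4.1, $\ell$ then vanishes on all the vectors $v^{[i]}\otimes v^{[j]}\otimes v^{[k]}$.

## 5. The formula for the central critical value

Let $f_1,f_2,f_3$ be normalized newforms of weights $k_1\ge k_2\ge k_3\ge1$ whose characters have trivial product. Then $k=k_1+k_2+k_3$ is even. The $f_i$ generate unitary cuspidal representations $\pi_i$, which are tempered at all primes. We put
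$$L(f_1,f_2,f_3,s)=\prod_pL\big(s-\tfrac{k-3}2,\Pi_p\big),\qquad L_p=L(\tfrac12,\Pi_p).$$
The completed function has a functional equation with center $s=\frac k2-1$ and sign $\prod_v\epsilon_v$ [23, §4.4]. Here $\epsilon_\infty=-1$ if and only if $k_1<k_2+k_3$. If the sign is $-1$, the central value is zero. We assume from now on that it is $+1$.

The restrictions of a Dirichlet character to finitely many groups $\mathbf Z_p^\times$ can be prescribed. By Lemma 3.2 we may therefore replace the $f_i$ by the newforms of twists with product 1 so that the triple is reduced at every prime. This does not change the $L$-function. The numbering in Definition 3.1 may depend on $p$. Let $N_i$ be the levels after this twist, let $N=\operatorname{lcm}(N_1,N_2,N_3)$, and put
$$(f_i,f_i)=\frac1{[SL_2(\mathbf Z):\Gamma_0(N_i)]}\int_{\Gamma_0(N_i)\backslash\mathbf H}|f_i(z)|^2y^{k_i-2}dx\,dy.$$

Let $B$ be the quaternion algebra over $\mathbf Q$ ramified at the places with $\epsilon_v=-1$, and let $D$ be its discriminant. Let $\pi_i^B$ be the Jacquet–Langlands transfer of $\pi_i$. We give $[B]=\mathbf A^\times B^\times\backslash B_{\mathbf A}^\times$ its invariant probability measure. At each place we choose a unit vector $T_v$ in the tensor product of the three local components:

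- If $B_v$ is a division algebra, $T_v$ is the invariant vector.
- If $p\nmid D$ has type A, B, C or D, then $T_p=\mathbf v/\|\mathbf v\|$ with $\mathbf v$ from Theorem 3.3.
- If $p\nmid D$ has type E, then $T_p$ is the vector of Theorem 4.1.
- If $k_1\ge k_2+k_3$, then $T_\infty$ is the product of the vector of weight $-k_1$ in $\pi_{1,\infty}$ with the lowest weight vector of weight $k_1$ in the tensor product of the holomorphic parts of $\pi_{2,\infty}$ and $\pi_{3,\infty}$ (the Rankin–Cohen bracket).

Their product is a function $\mathbf T\in\pi_1^B\otimes\pi_2^B\otimes\pi_3^B$ of norm one, determined up to a factor of modulus one. Its period is
$$\mathcal P=\int_{[B]}\mathbf T(g,g,g)\,dg.$$

For $k_1<k_2+k_3$ the algebra $B$ is definite. Let $R$ be the order that is maximal at $p\mid D$ and is the standard Eichler order of level $p^{\operatorname{ord}_pN}$ at the other primes. All our segments lie in $[0,\operatorname{ord}_pN]$, so $\mathbf T(g,g,g)$ is right invariant under $B_\infty^\times\hat R^\times$. Let $y_1,\dots,y_h\in B_{\mathbf A}^\times$ represent the ideal classes of $R$, and let $e_j$ be the number of units of the corresponding left order. Then
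$$\mathcal P=\Big(\sum_{j=1}^h\frac1{e_j}\Big)^{-1}\sum_{j=1}^h\frac{\mathbf T(y_j,y_j,y_j)}{e_j}.\tag{5.1}$$

Put $C_\infty=1$ if $k_1<k_2+k_3$, and $C_\infty=k_1-1$ otherwise. An upper index $(N)$ denotes an Euler product over the primes not dividing $N$.

**Lemma 5.1** *With $J_p=2/(p-1)$ for $p\mid D$ and $J_p=I(T_p)$ for $p\nmid D$ one has*
$$|\mathcal P|^2=\frac6{C_\infty}\cdot\frac{\zeta_{\mathbf Q}^{(N)}(2)^2\,L^{(N)}(\frac12,\Pi)}{\prod_iL^{(N)}(1,\mathrm{Ad}\,\pi_i)}\prod_{p\mid N}J_p.\tag{5.2}$$

*Proof.* Ichino's theorem [13, Theorem 1.1] uses the Tamagawa measure, of total volume 2, and local measures with this product. It says that the absolute square of the period, divided by the squared norm of the vector, is $\frac18$ times the quotient of $L$-values in (5.2) times $\prod_{v\mid N\infty}I_v(T_v)$. Passing to the probability measure multiplies the left side by 2.

At the split primes we keep our local measures. At the places ramified in $B$ we take total volume 1, so that $I_v(T_v)=1$. On $PGL_2(\mathbf R)$ we take the Haar measure given on the identity component by $y^{-2}dx\,dy$ and the probability measure on the rotations. Let $M$ be the volume of $[B]$ for the product of these measures. Eichler's mass and area formulas give
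$$M=M_\infty\prod_{p\mid D}\frac{p-1}2,$$
with $M_\infty=\frac1{12}$ for definite $B$ and $M_\infty=\frac\pi3$ for indefinite $B$. The constant $\frac18$ thus becomes $2\cdot\frac18\cdot\frac2M=\frac1{2M}$. This proves (5.2) for definite $B$.

For indefinite $B$ the two factors of $T_\infty$ generate complex conjugate discrete series of weight $k_1$ under $SL_2(\mathbf R)$. Hence $\langle gT_\infty,T_\infty\rangle=\cosh(\rho/2)^{-2k_1}$ for $\det g>0$, where $\rho$ is the hyperbolic distance from $i$ to $gi$. For $\det g<0$ the coefficient vanishes. The integral is $4\pi/(k_1-1)$, and (5.2) follows. ∎

We can now state the main result.

**Theorem 5.2** *Let $f_1,f_2,f_3$ be normalized newforms of arbitrary weights and levels whose characters have trivial product, twisted so that the triple is reduced at every prime. If $\prod_v\epsilon_v=-1$, the central critical value is zero. Otherwise*
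$$L\big(f_1,f_2,f_3,\tfrac k2-1\big)=3\,(4\pi)^{k-1}\,C_\infty\prod_{p\mid N}C_p\ \prod_{i=1}^3\frac{(f_i,f_i)}{(k_i-1)!}\ \cdot|\mathcal P|^2.\tag{5.3}$$
*Here $C_\infty$ is $1$ for $k_1<k_2+k_3$ and $k_1-1$ otherwise, and*
$$C_p=\begin{cases}
\delta^{-1}p^{\,n}(1+p^{-1})^2&p\nmid D\text{ of type A, B, C or D},\\[6pt]
\dfrac{p(p+1)}{(p-1)^2}\,L_p&p\nmid D\text{ of type E, }\operatorname{ord}_pN\text{ even},\\[10pt]
\dfrac{p(p+1)^2}{2(p-1)^2}\,L_p&p\nmid D\text{ of type E, }\operatorname{ord}_pN\text{ odd},\\[10pt]
\dfrac{p(p+1)}{2(p-1)}\,(1-p^{-2})^{s_p}L_p&p\mid D.
\end{cases}$$
*The numbers $n$ and $\delta$ are those of Definition 3.1 and Theorem 3.3 at $p$, and $s_p$ is the number of $i$ with $\operatorname{ord}_pN_i=1$. For $k_1<k_2+k_3$ the period $\mathcal P$ is the finite sum (5.1).*

*Proof.* Let $a_i(l)$ be the Fourier coefficients of $f_i$. By Rankin's formula the series $\sum_l|a_i(l)|^2l^{1-k_i-s}$ has the residue $\frac3\pi\frac{(4\pi)^{k_i}}{(k_i-1)!}(f_i,f_i)$ at $s=1$. Its Euler factor at $p$ has the value $\|v_{i,p}\|^2$ there. Writing $\kappa_p,\zeta_p$ for our constants at $p$, we get
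$$L^{(N)}(1,\mathrm{Ad}\,\pi_i)=\frac\pi2\,\frac{(4\pi)^{k_i}}{(k_i-1)!}\,(f_i,f_i)\prod_{p\mid N}\frac1{\kappa_p\|v_{i,p}\|^2}.$$
We insert this and $\zeta_{\mathbf Q}^{(N)}(2)=\frac{\pi^2}6\prod_{p\mid N}(\kappa_p\zeta_p)^{-1}$ into (5.2). The result is (5.3) with
$$C_p=\frac{\zeta_p^2\,L_p}{\kappa_p\,J_p\prod_i\|v_{i,p}\|^2}.$$
For $p\nmid D$ the asserted values follow from (3.1) and (4.1). For $p\mid D$ the three representations are square integrable. Then $\|v_{i,p}\|^2$ is $(1-p^{-2})^{-1}$ if $\operatorname{ord}_pN_i=1$, and 1 otherwise. ∎

For square free levels and trivial characters no twist is needed and all primes have type B. With $k_1<k_2+k_3$ this is the situation of [1, Theorem 5.7], in a different normalization.

As a numerical check of the constants, let $f_1=f_2=f_3=f$ be the newform of weight 2 and level 32. Here $L(f,f,f,s)=L(g,s)L(f,s-1)^3$, where $g$ is the CM form of weight 4 and level 32. The central value is approximately $1.43455\cdot0.655514^3\approx0.40408$. On the other side $D=2$, $L_2=1$, $C_2=3$ and $(f,f)\approx0.0870753/48$. The vectors of $\pi^B$ that are unramified outside 2 form the space of functions on eight points with sum zero on each of two sets of four. Its reproducing kernel has the values $6,-2,-2,-2,0,0,0,0$ in each row, and $|\mathcal P|^2$ is the mean of their cubes, namely 24. The right side of (5.3) is then $216\,(4\pi)^5(f,f)^3\approx0.40408$.

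## References

[1] S. Böcherer, R. Schulze-Pillot: On the central critical value of the triple product $L$-function. arXiv:math/9507218

[2] C. Bushnell, G. Henniart, P. Kutzko: Local Rankin–Selberg convolutions for $GL_n$: explicit conductor formula. J. Amer. Math. Soc. 11 (1998), 703–730

[3] W. Casselman: On some results of Atkin and Lehner. Math. Ann. 201 (1973), 301–314

[4] S.-Y. Chen, Y. Cheng: On Deligne's conjecture for certain automorphic $L$-functions for $GL(3)\times GL(2)$ and $GL(4)$. Doc. Math. 24 (2019), 2241–2297

[5] L. Dall'Ava, A. Horawa: Balanced triple product $p$-adic $L$-functions and Stark points. arXiv:2403.05183

[6] M. Dimitrov, L. Nyssen: Test vectors for trilinear forms when at least one representation is not supercuspidal. Manuscripta Math. 133 (2010), 479–504

[7] B. Gross, S. Kudla: Heights and the central critical values of triple product $L$-functions. Compositio Math. 81 (1992), 143–209

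[8] M. Harris, S. Kudla: The central critical value of a triple product $L$-function. Annals of Math. 133 (1991), 605–672

[9] M.-L. Hsieh: Hida families and $p$-adic triple product $L$-functions. Amer. J. Math. 143 (2021), 411–532

[10] Y. Hu: Triple product formula and the subconvexity bound of triple product $L$-function in level aspect. Amer. J. Math. 139 (2017), 215–259

[11] Y. Hu: Triple product formula and mass equidistribution on modular curves of level $N$. arXiv:1409.8173

[12] Y. Hu, Ph. Michel, P. Nelson: The subconvexity problem for Rankin–Selberg and triple product $L$-functions. arXiv:2207.14449

[13] A. Ichino: Trilinear forms and the central values of triple product $L$-functions. Duke Math. J. 145 (2008), 281–307

[14] A. Ichino, T. Ikeda: On the periods of automorphic forms on special orthogonal groups and the Gross–Prasad conjecture. Geom. Funct. Anal. 19 (2010), 1378–1425

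[15] H. Jacquet: Automorphic forms on $GL(2)$, Part II. Lect. Notes in Math. 278, Springer 1972

[16] H. Jacquet, R. Langlands: Automorphic forms on $GL(2)$. Lect. Notes in Math. 114, Springer 1970

[17] P. Kutzko: On the supercuspidal representations of $GL_2$, I and II. Amer. J. Math. 100 (1978), 43–60 and 705–716

[18] Ph. Michel, A. Venkatesh: The subconvexity problem for $GL_2$. Publ. Math. IHÉS 111 (2010), 171–271

[19] P. Nelson: Equidistribution of cusp forms in the level aspect. Duke Math. J. 160 (2011), 467–501

[20] P. Nelson, A. Pitale, A. Saha: Bounds for Rankin–Selberg integrals and quantum unique ergodicity for powerful levels. J. Amer. Math. Soc. 27 (2014), 147–191

[21] D. Prasad: Trilinear forms for representations of $GL(2)$ and local $\epsilon$-factors. Compositio Math. 75 (1990), 1–46

[22] D. Prasad: Relating invariant linear form and local epsilon factors via global methods. Duke Math. J. 138 (2007), 233–261

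[23] D. Ramakrishnan: Modularity of the Rankin–Selberg $L$-series, and multiplicity one for $SL(2)$. Annals of Math. 152 (2000), 45–111

[24] T. Watson: Rankin triple products and quantum chaos. arXiv:0810.0425

[25] M. Woodbury: Explicit trilinear forms and subconvexity of the triple product $L$-function. Preprint 2012
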